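\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm d\tau}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
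\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title[Self-similarity for thin films with nonlinear mobility]{Global convergence to self-similarity in the multi-dimensional thin film equation with nonlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the thin-film equation $\partial_tu+\dv(u^n\nabla\Delta u)=0$ in dimensions $d=2,3$. Its solutions are expected to approach the source-type solution of the same mass, but in these dimensions this has been proved only for the linear mobility $n=1$. We prove it for all $n$ in an open interval around $1$ and all weak solutions with finite energy and first moment, without any symmetry or smallness assumption on the data. For $n\ge1$ in this interval and compactly supported data, we obtain the optimal rate $t^{-1/(dn+4)}$ and show that the leading error is a translation. We also show that the source-type solution is the only solution issuing from a Dirac mass. The proof splits the rescaled equation into two gradient flows with different mobilities, by means of a pressure variable adapted to the self-similar profile.
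\end{abstract}

\maketitle

\section{Introduction}

We determine the long-time behavior of non-negative weak solutions to the thin-film equation
\begin{equation}\label{eq:tf}
\partial_tu+\dv(u^n\nabla\Delta u)=0\qquad\text{in }(0,\infty)\times\R^d,\quad d\in\{2,3\},
\end{equation}
for mobility exponents $n$ in a neighborhood of $1$. For $d=2$, the unknown is the height of a viscous droplet that spreads by surface tension on a completely wetting plane. The exponent $n$ encodes the slip law at the substrate. Weak solutions were first constructed in \cite{BF} in one dimension, and in \cite{Gr,EG,DGG,BDGG} in higher dimensions.

Put $\alpha=1/(dn+4)$. For $0<n<3$ and every mass $M>0$, equation \eqref{eq:tf} has a radial source-type solution
\[
U_M(t,x)=(t/\alpha)^{-d\alpha}\,\bar\rho\big((t/\alpha)^{-\alpha}x\big)
\]
with a compactly supported $C^1$ profile $\bar\rho$, see \cite{BPW,FB}. A basic question is whether $U_M$ attracts all solutions of mass $M$. In the self-similar variables
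\begin{equation}\label{eq:scaling}
u(t,x)=e^{-d\tau}\rho(\tau,e^{-\tau}x),\qquad e^\tau=(1+t/\alpha)^\alpha,
\end{equation}
this is the question of global stability of the stationary solution $\bar\rho$ of
\begin{equation}\label{eq:resc}
\partial_\tau\rho+\dv(\rho^n\nabla\Delta\rho-x\rho)=0 .
\end{equation}

For $n=1$ the answer is positive. This is due to Carrillo and Toscani \cite{CT} in one dimension and to Matthes, McCann and Savar\'e \cite{MMS} in general. Refinements can be found in \cite{CU,Se2,SW,Bu}. Still for linear mobility, and in one dimension, Parsch \cite{Pa} showed that global exponential stability survives a small second-order perturbation, and Gnann and Ibrahim \cite{GI} proved stability of the self-similar profile in the presence of gravity.

For $n\neq1$ the profile is not explicit. Moreover, the two terms in \eqref{eq:resc} have different mobilities, so the Wasserstein gradient-flow structure is lost. It is known that solutions decay at the self-similar order \cite{Be,BDGG}. There is a linear and numerical stability study in one dimension \cite{BW}, and a perturbative theory near traveling waves, see e.g.\ \cite{GP,GW}. We are not aware of a published convergence result for any $n\ne1$ in dimension $d\geq2$.

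\subsection{Splitting the equation}
The proofs for $n=1$ exploit that $\sqrt{\bar\rho}$ is a paraboloid on its support. In \cite{Pa}, the variable $\sqrt\rho$ is kept, the quadratic potential is replaced by an extension of $-\sqrt{\bar\rho}$, and the resulting remainder is absorbed by a functional inequality. That argument needs bounded third derivatives of $\sqrt{\bar\rho}$. For $n\neq1$ close to $1$, these blow up at the edge of the support.

We follow the plan of \cite{Pa} in fitting the Lyapunov functional to the profile, but we keep the potential and change the nonlinearity. We write $\rho=\varphi(p)$, with an increasing function $\varphi$ chosen such that $\bar\rho$ corresponds to the pressure
\[
\bar p(x)=\big(1-|x|^2/2\big)_+ .
\]
There is then a function $G$ such that, for $\rho$ in the range of $\bar\rho$,
\begin{equation}\label{eq:split}
\rho^n\nabla\Delta\rho-x\rho=\rho^n\,\nabla\big(\Delta\rho-G'(\rho)\big)-\rho\,\nabla\big(p+|x|^2/2\big).
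\end{equation}
So \eqref{eq:resc} is the sum of a Cahn--Hilliard flow with mobility $\rho^n$ and a nonlinear Fokker--Planck flow with mobility $\rho$. Both have $\bar\rho$ as a stationary state. Our Lyapunov functional is the sum of their energies.

The main task is to control the Cahn--Hilliard energy along the second flow. We show that its dissipation is a positive quadratic form in $D^2p+\Id$, up to a remainder that contains no third derivatives and is invariant under translations. The remainder is estimated by a Hardy inequality whose weight is the solution itself. For this reason we need no information on the shape of the support, which may have holes or many components.

\subsection{Assumptions and main results}
We write $\cE(u)=\frac12\int|\nabla u|^2$ for the energy and $\cD(u)=\int_{\{u>0\}}u^n|\nabla\Delta u|^2$ for its dissipation. Recall that $H^2$ functions are continuous, since $d\le3$.

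\begin{hypothesis}\label{hyp}
The initial datum $u_0\in H^1(\R^d)$ is non-negative, has mass $M\in(0,\infty)$, and satisfies $\int|x|u_0<\infty$.
\end{hypothesis}

\begin{definition}\label{def:sol}
A \emph{weak solution} is a non-negative function
\[
u\in C([0,\infty);L^1)\cap L^\infty(0,\infty;H^1)\cap L^2_{loc}([0,\infty);H^2)
\]
with $u(0)=u_0$ and locally bounded first moment, which has the following properties. For a.e.\ $t$ we have $u(t)\in H^3_{loc}(\{u(t)>0\})$. For $s=0$ and for a.e.\ $s>0$,
\begin{equation}\label{eq:EI}
\cE(u(t))+\int_s^t\cD(u)\le\cE(u(s))\qquad\text{for all }t\geq s .
\end{equation}
Equation \eqref{eq:tf} holds in distributions, the flux being set to zero on $\{u=0\}$.
\end{definition}

The $H^2$ regularity expresses the zero contact angle condition. In the following statements, $\delta_0\in(0,\frac1{40}]$ is a constant depending only on $d$, and Hypothesis \ref{hyp} is assumed. The first theorem is a variant of known existence results. We include it to show that the class of Definition \ref{def:sol} is not empty.

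\begin{theorem}[Existence of solutions]\label{thm:ex}
If $|n-1|\le\frac1{40}$, there is a weak solution with initial datum $u_0$.
\end{theorem}

We measure distances in the scale-invariant norm
\[
\|v\|_{(t)}=\|v\|_{L^1}+t^{\alpha(d+2)/2}\|\nabla v\|_{L^2}.
\]

\begin{theorem}[Convergence to self-similarity]\label{thm:conv}
If $|n-1|\le\delta_0$, then every weak solution satisfies
\[
\|u(t)-U_M(t)\|_{(t)}\to0\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Let $1\le n\le1+\delta_0$ and let $u$ be a weak solution.
\begin{enumerate}
\item[(i)] There is $\mu=\mu(d)>0$ such that $\|u(t)-U_M(t)\|_{(t)}=O(t^{-\mu})$.
\item[(ii)] If $u_0$ has compact support, then $x_\infty=\lim_{t\to\infty}M^{-1}\int xu(t)$ exists, and
\[
\|u(t)-U_M(t,\cdot-x_\infty)\|_{(t)}=O\big(t^{-9\alpha/8}\big).
\]
In particular, $\|u(t)-U_M(t)\|_{(t)}=O(t^{-\alpha})$, and this is the exact order if $x_\infty\neq0$.
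\end{enumerate}
\end{theorem}

\begin{corollary}[Uniqueness of the fundamental solution]\label{cor:dirac}
Let $|n-1|\le\delta_0$. Suppose that $u(t_0+\cdot)$ is a weak solution of mass $M$ for a.e.\ $t_0>0$, and that $\int|x|u(t)\to0$ as $t\to0$. Then $u=U_M$.
\end{corollary}

\begin{remark}
The only smallness assumption is on $|n-1|$. The value of $\delta_0$ given by the proof is small, and we have not computed it. In particular, the Navier-slip exponent $n=2$ is not covered. For $n<1$ we prove convergence without a rate.
\end{remark}

\subsection{Outline}
Section \ref{sec:ex} collects the rules of calculus for weak solutions and proves Theorem \ref{thm:ex}. Section \ref{sec:prof} constructs $\varphi$ and the profile. Section \ref{sec:conv} is the core of the paper. It proves Theorem \ref{thm:conv}, Theorem \ref{thm:rate}(i) and Corollary \ref{cor:dirac}. The optimal rate is derived in Section \ref{sec:rate}.

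\subsection{Notations}
We put $\delta=|n-1|$ and $b=1/(d+2)$. We assume $\delta\le\delta_0$ and decrease $\delta_0$ finitely many times. The constants $C,c>0$ depend only on $d$, unless indicated by a subscript. In particular they do not depend on $n$. The symbol $O(\cdot)$ refers to large times, and its constant may depend on the solution. Integrals without a domain are taken in $x$ over $\R^d$. If the integrand contains derivatives of $p$ or $\sqrt\rho$, or third derivatives of $\rho$, they are taken over $\{\rho>0\}$.

\section{Construction of weak solutions}\label{sec:ex}

\subsection{Basic properties}
H\"older's inequality gives
\begin{equation}\label{eq:low}
\int\rho^{9/10}\le C\Big(\int(1+|x|)\rho\Big)^{9/10}.
\end{equation}
Hence the flux of a weak solution is integrable, and mass is conserved. The first assertion of the next lemma is the inequality of Lions and Villani \cite{LV}.

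\begin{lemma}\label{lem:ibp}
Let $0\le\rho\in H^2\cap L^1$ and $z=\sqrt\rho$. Then
\[
\int|\nabla z|^4+z^2|D^2z|^2\le C\int|D^2\rho|^2 .
\]
If $X\in W^{1,1}_{loc}(\{\rho>0\})$ is a vector field such that $\dv X$ and $|X||\nabla z|/z$ are integrable on $\{\rho>0\}$, then $\int_{\{\rho>0\}}\dv X=0$.
\end{lemma}

\begin{proof}
Integrate $\dv\big(|\nabla\rho|^2\nabla\rho/(\rho+s)\big)$ over $\R^d$, apply the Cauchy--Schwarz inequality and let $s\downarrow0$. This bounds $\int|\nabla z|^4$. Moreover, $zD^2z=\frac12D^2\rho-\nabla z\otimes\nabla z$.

For the second assertion, take a smooth $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then $\chi(z/s)$ has compact support in $\{\rho>0\}$, and
\[
\Big|\int\chi(z/s)\dv X\Big|\le C\int_{\{0<z<2s\}}|X||\nabla z|/z\to0\qquad\text{as }s\downarrow0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\rho$ be a weak solution in the variables \eqref{eq:scaling}, and put $J=\rho^n\nabla\Delta\rho$. For $\sigma=0$ and a.e.\ $\sigma>0$, and all $\tau\ge\sigma$,
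\begin{equation}\label{eq:EIresc}
\cE(\rho(\tau))-\cE(\rho(\sigma))\le\int_\sigma^\tau\big[(d+2)\cE(\rho)-\cD(\rho)\big].
\end{equation}
Let $\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfy $\Phi(0)=0$ and $|\Phi''(r)|\le C(r^{-1/2}+r^{1/2-n})$. Let $\zeta$ be Lipschitz, with $\zeta$ and $x\cdot\nabla\zeta$ bounded. Then $\int\zeta\Phi(\rho)$ is locally absolutely continuous, and
\begin{equation}\label{eq:chain}
\ddt\int\zeta\Phi(\rho)=\int\nabla\big(\zeta\Phi'(\rho)\big)\cdot J+d\int\zeta\big(\rho\Phi'(\rho)-\Phi(\rho)\big)-\int\Phi(\rho)\,x\cdot\nabla\zeta .
\end{equation}
For $\Phi(r)=r$, this holds for every Lipschitz $\zeta$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:EIresc} follows from \eqref{eq:EI} and $\cE(\rho)=e^{(d+2)\tau}\cE(u)$.

Write $J=\rho^{n/2}g$. On bounded time intervals, $g\in L^2(L^2)$, $J\in L^2(L^1\cap L^{4/3})$ and $\nabla\rho\in L^2(L^2\cap L^4)$. If $\zeta$ has compact support and $\Phi''$ is bounded and continuous on $[0,\infty)$, we therefore obtain \eqref{eq:chain} by mollifying \eqref{eq:resc} in $x$. For general $\Phi$, apply this to $\Phi(\cdot+s)-\Phi(s)$ and let $s\downarrow0$. The term containing $\Phi''$ is dominated by $C(\rho^{n/2}+\rho^{1-n/2})|\nabla\sqrt\rho||g|$, which is integrable by Lemma \ref{lem:ibp}. Finally, the support condition is removed by a cut-off, since $\Phi'(\rho)J$, $\Phi(\rho)$, $\rho\Phi'(\rho)$ and $|x|\rho$ are integrable.
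\end{proof}

Differential inequalities in $\tau$ are understood in distributions. By \eqref{eq:EIresc}, they may be integrated from $\tau=0$, and the resulting upper bounds hold at every time.

\subsection{Approximation and convergence to a weak solution}
We use the regularization scheme of \cite{EG,Gr}.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: non-degenerate mobility.} Replace $u^n$ by
\[
m_\eps(u)=\min\{\max\{u,\eps\},1/\eps\}^n,
\]
and pose the problem on a ball $B_R$, $R\ge1$, with Neumann and no-flux conditions. The mobility is continuous and lies between two positive constants. Hence there is a global solution with $u_\eps\in L^\infty(H^1)$, $\Delta u_\eps\in L^2_{loc}(H^1)$ and $\partial_tu_\eps\in L^2((H^1)')$, see \cite[Theorem 2]{EG}. Define $\Phi_\eps$ by $\Phi_\eps''=1/m_\eps$ and $\Phi_\eps(1)=\Phi_\eps'(1)=0$. Testing with $\Delta u_\eps$ gives the energy identity. Testing with $\Phi_\eps'(u_\eps)$ gives
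\[
\int_{B_R}\Phi_\eps(u_\eps(t))+\int_0^t\!\!\int_{B_R}|\Delta u_\eps|^2=\int_{B_R}\Phi_\eps(u_0).
\]
Since $B_R$ is convex, $\|D^2u_\eps\|_{L^2}\le\|\Delta u_\eps\|_{L^2}$.

\emph{Step 2: the limit $\eps\to0$.} By the Aubin--Lions lemma, a subsequence converges to some $u$ in $C(L^2)\cap L^2(H^{7/4})$ on bounded time intervals. We may assume that for a.e.\ $t$ it converges uniformly and in $H^1$. Since $\Phi_\eps(r)\ge r^2/(2\eps^n)$ for $r<0$, we have $u\geq0$. The fields $\sqrt{m_\eps(u_\eps)}\,\nabla\Delta u_\eps$ converge weakly in $L^2$ to some $g$, and $\partial_tu+\dv(u^{n/2}g)=0$.

To identify $g$, fix a ball $B'\subset B_R$ and $k\in\mathbb N$, and consider the times $t\le k$ at which $u(t)\geq1/k$ on $B'$. By Egorov's theorem, after removing a set of times of arbitrarily small measure, $u_\eps\to u$ uniformly in $(t,x)$. On the remaining set times $B'$, the fields $\nabla\Delta u_\eps$ are bounded in $L^2$, and $g=u^{n/2}\nabla\Delta u$. Using countably many $B'$ and $k$, we get this identity on $\{u>0\}$, together with the $H^3_{loc}$ regularity. Lower semicontinuity gives \eqref{eq:EI}.

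Fatou's lemma allows us to pass to the limit in the entropy identity. Up to an affine function, which cancels by conservation of mass, $\lim\Phi_\eps(r)$ equals $(r^{2-n}-r)/((2-n)(1-n))$, or $r\ln r$ if $n=1$. Hence
\begin{equation}\label{eq:H2}
\int_0^t\!\!\int_{B_R}|D^2u|^2\le C\int_{B_R}\big(u_0^{9/10}+u_0^2+u(t)^{9/10}+u(t)^2\big).
\end{equation}

\emph{Step 3: the limit $R\to\infty$.} Mass and energy bound $u$ in $L^\infty(H^1)$, uniformly in $R$. The time derivative of the first moment is at most $(\cD(u)\int u^n)^{1/2}$. With \eqref{eq:low}, this bounds the first moment on bounded time intervals, and then also the right-hand side of \eqref{eq:H2}. So the compactness argument of Step 2 applies locally in space.

By the moment bound and interpolation with $L^6$, the tails of $u$ are uniformly small in $L^1\cap L^2$. By an integration by parts and \eqref{eq:H2}, the tails of $\nabla u$ are uniformly small in $L^2(L^2)$. Thus a subsequence converges in $C(L^1)$, the energies converge for a.e.\ $t$, and the limit is a weak solution.
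\end{proof}

\section{The stationary profile}\label{sec:prof}

Radial profiles exist for all $0<n<3$ by \cite{FB}. We construct them again for $n$ near $1$, because we need estimates in terms of the pressure variable.

\begin{lemma}\label{lem:phi}
There is $\varphi\in C^2([0,\infty))\cap C^\infty((0,\infty))$ with $\varphi(0)=\varphi'(0)=0$ such that
\begin{gather}
(d+2)\varphi''-2(1-s)\varphi'''=\varphi^{1-n}\qquad\text{for }0<s\le2,\label{eq:ode}\\
|\varphi''(s)-b|\le C\delta,\qquad|\varphi'''(s)|\le C\delta s^{-1/10}\mathbf 1_{\{s\le3\}}\qquad\text{for all }s>0.\label{eq:phi}
\end{gather}
\end{lemma}

\begin{proof}
For $\psi\in C([0,3])$ with $|\psi-b|\le b/2$, put
\[
\varphi_\psi(s)=\int_0^s(s-t)\psi(t)\,\mathrm dt,\qquad f_\psi=\varphi_\psi^{1-n},\qquad
T\psi(s)=\frac12\int_0^1t^{d/2}f_\psi(1-t+ts)\,\mathrm dt .
\]
Since $\varphi_\psi$ is comparable to $s^2$ and $\delta\le\frac1{40}$,
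\[
|f_\psi(s)-1|\le C\delta s^{-1/10},\qquad|f_{\psi_1}(s)-f_{\psi_2}(s)|\le C\delta s^{-1/10}\|\psi_1-\psi_2\|_\infty .
\]
Now $1-t+ts\ge1-t$ and $\frac12\int_0^1t^{d/2}\,\mathrm dt=b$. So $|T\psi-b|\le C\delta$, and $T$ is a contraction for small $\delta$. Its fixed point $\psi$ is smooth on $(0,3]$ by bootstrapping. An integration by parts in $t$ gives
\[
2(s-1)\psi'=f_\psi-(d+2)\psi .
\]
This is \eqref{eq:ode} for $\varphi_\psi$, and it yields $|\psi'|\le C\delta s^{-1/10}$ for $s\le\frac12$. For $s\ge\frac12$, the same bound follows by differentiating $T\psi$ under the integral. Finally, let $\varphi=\varphi_\psi$ on $[0,2]$, and continue it by multiplying $\varphi_\psi'''$ with a smooth cut-off that equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$.
\end{proof}

By \eqref{eq:phi}, $\varphi'(s)$ and $\varphi(s)$ agree with $bs$ and $bs^2/2$ up to relative errors of size $C\delta$. We use this without further comment. Define
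\[
\gamma(s)=2(1-s)\varphi''(s)-d\varphi'(s),\qquad e(s)=\gamma'(s)+\varphi(s)^{1-n}.
\]
Since $\gamma'=2(1-s)\varphi'''-(d+2)\varphi''$, Lemma \ref{lem:phi} gives
\begin{equation}\label{eq:e}
e=0\ \text{ on }(0,2],\qquad|e(s)|\le C\delta s^{1/10}\ \text{ for }s>2 .
\end{equation}
The function $\bar\rho=\varphi(\bar p)$ is compactly supported and of class $C^{1,1}$. Where it is positive, $\Delta\bar\rho=\gamma(\bar p)$, and therefore $\bar\rho^{\,n-1}\nabla\Delta\bar\rho=x$. So $\bar\rho$ is the source-type profile of mass $M_*=\int\bar\rho$, and $c\le M_*\le C$. Equation \eqref{eq:tf} is invariant under $u\mapsto\lambda u(\lambda^nt,x)$, so \emph{we assume from now on that $M=M_*$}.

\section{Convergence of solutions}\label{sec:conv}

\subsection{Construction of the Lyapunov functional}
Let $\cX$ be the set of non-negative $\rho\in H^1(\R^d)$ with mass $M_*$ and finite first moment. We use the convex $C^{1,1}$ potential
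\[
W(x)=\tfrac12|x|^2-1\quad\text{for }|x|\le2,\qquad W(x)=2|x|-3\quad\text{for }|x|\geq2 .
\]
It satisfies $\bar p=(-W)_+$, $|\nabla W|\le2$, $0\le\Delta W\le d$, and
\begin{equation}\label{eq:W}
x\cdot\nabla W-|\nabla W|^2=(W-1)_+,\qquad 2(W+1)-|\nabla W|^2=2(W-1)_+ .
\end{equation}
For $\rho\in\cX$ we write
\[
p=\varphi^{-1}(\rho),\qquad q=p-\bar p,\qquad w=\nabla p+\nabla W .
\]
Let $G$, $\Psi$, $\Pi$ vanish at $0$ and satisfy $G'(\varphi(s))=\gamma(s)$, $\Psi'(\varphi(s))=s$ and $\Pi'=\varphi$. Then $\rho\Psi'(\rho)-\Psi(\rho)=\Pi(p)$. The two energies behind \eqref{eq:split} are
\begin{align*}
\cF(\rho)&=\cE(\rho)-\cE(\bar\rho)+\int\big[G(\rho)-G(\bar\rho)\big],\\
\cH(\rho)&=\int\big[\Psi(\rho)-\Psi(\bar\rho)+W(\rho-\bar\rho)\big]=\int\!\!\int_{\bar p}^{p}\varphi'(s)(s+W)\,\mathrm ds\,\mathrm dx .
\end{align*}
The inner integral is non-negative for every $x$. Our Lyapunov functional is
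\[
\cL=\cF+\cH .
\]
We compare it with the quantities
\[
\cI=\int\rho|w|^2,\qquad\cN=\cI+\cH .
\]
The contribution of large $|x|$ is described by
\[
\cS=\int\big[\rho(W-1)_+-\Pi(p)(d-\Delta W)\big],\qquad
\cT_\theta=\int_{\{W>\theta\}}\big(|x|\rho+\rho^{3/2}\big),\qquad\cT=\cT_1 .
\]
Since $\{W>1\}=\{|x|>2\}$, we have $|\cS|\le C\cT$ and $\cT\le C\cH$.

\begin{lemma}\label{lem:L}
Let $\rho\in\cX$ and put $\cK=\cI-2\cH+2\cS$. Then
\begin{equation}\label{eq:K}
\cK\geq0,\qquad|\cF-b\cK|\le C\delta\cN,\qquad c\,\cN\le\cL\le C\cN .
\end{equation}
\end{lemma}

\begin{proof}
The function $P_0(r)=r\Psi'(r)-\Psi(r)\ge0$ satisfies McCann's condition $rP_0'\ge(1-\frac1d)P_0$, because $\varphi^2/\varphi'\ge\Pi$. Also $\Psi'(\bar\rho)=(1-|x|^2/2)_+$. Under these conditions, the entropy dissipation inequality \cite[Theorem 2.1]{CMV} (see also \cite{CGH}) states that
\[
\int\Big[\Psi(\rho)-\Psi(\bar\rho)+\frac{|x|^2}2(\rho-\bar\rho)\Big]\le\frac12\int\rho|\nabla p+x|^2
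\]
for densities of mass $M_*$ with finite second moment. When the square is expanded, the second moments of $\rho$ cancel:
\[
\int\big[\rho|\nabla p|^2-2d\,\Pi(p)-2\Psi(\rho)+2\Psi(\bar\rho)+|x|^2\bar\rho\big]\geq0 .
\]
The left-hand side is continuous on $H^1\cap L^1$, so this holds on all of $\cX$. By \eqref{eq:W} and $\int\rho\nabla p\cdot\nabla W=-\int\Pi(p)\Delta W$, it equals $\cK$.

Next, insert $|\nabla p|^2=|w|^2-2\nabla p\cdot\nabla W-|\nabla W|^2$ into $\cE(\rho)=\frac12\int\varphi'(p)^2|\nabla p|^2$, and integrate the mixed term by parts. Do the same for $\bar\rho$, on whose support $w=0$. With the definition of $\gamma$ and \eqref{eq:W}, we obtain
\[
\cF=\frac12\int\varphi'(p)^2|w|^2+\int\!\!\int_{\bar p}^p\Big[2\varphi'\varphi''\big((W-1)_+-(s+W)\big)-\varphi'^2(d-\Delta W)\Big]\mathrm ds\,\mathrm dx .
\]
Replacing $\varphi''$ by $b$ and $\varphi'^2$ by $2b\varphi$ turns the right-hand side into $b\cK$. Each of its four terms has a sign and is bounded by $C\cN$, so the error is at most $C\delta\cN$. The last claim follows, since $\cK\le C\cN$ and $\cN\le\cK+C\cH$.
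\end{proof}

\begin{lemma}\label{lem:dist}
For $\rho\in\cX$,
\begin{equation}\label{eq:dist}
\|q\|_{L^2}^2+\|\rho-\bar\rho\|_{L^1}^2+\|\nabla(\rho-\bar\rho)\|_{L^2}^2\le C\cN .
\end{equation}
If $\cN(\rho)\le1$, then the center of mass $a=M_*^{-1}\int x\rho$ and the centered density $\hat\rho=\rho(\cdot+a)$ satisfy $|a|^2+\cN(\hat\rho)\le C\cN(\rho)$.
\end{lemma}

\begin{proof}
Let $h=\int_{\bar p}^ps(s-\bar p)\,\mathrm ds=\frac16q^2(2p+\bar p)$. Then $\int h\le C\cH$. Since $p^2$ and $p^3$ are $C^1$ functions of $\rho$, we have $h\in W^{1,1}(\R^d)$, and
\[
\nabla h=pq\,w-\lambda q^2\nabla W,\qquad\lambda=\tfrac12\text{ on }\{\bar p>0\},\quad\lambda=1\text{ on }\{\bar p=0\}.
\]
So $\int\dv(h\nabla W)=0$ gives
\[
\frac12\int q^2|\nabla W|^2\le d\int h+\int p|w|\,|q||\nabla W| ,
\]
whence $\int q^2|\nabla W|^2\le C\cN$. On $\{|x|\le1\}$ we have $q^2\le12h$. This bounds $\|q\|_{L^2}$. The other two bounds in \eqref{eq:dist} follow from
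\[
|\rho-\bar\rho|\le C(p+\bar p)|q|,\qquad\nabla(\rho-\bar\rho)=\varphi'(p)w-\big(\varphi'(p)-\varphi'(\bar p)\big)\nabla W .
\]

Next, $M_*|a|\le2\|\rho-\bar\rho\|_{L^1}+\cT\le C\cN^{1/2}$. Since $\int\rho\nabla W=\int\rho w$, Taylor's formula gives $\cH(\hat\rho)-\cH(\rho)\le C(|a|\cI^{1/2}+|a|^2)$. As $\cF$ is translation invariant, \eqref{eq:K} finishes the proof.
\end{proof}

\subsection{Splitting of the equation}
For $\rho\in\cX\cap H^2$ we put, on $\{\rho>0\}$,
\[
B=D^2p+\Id,\qquad A=(\tr B)\Id+2B,\qquad P=|\nabla p|^2-2(1-p).
\]
All three vanish for $\rho=\bar\rho$. They satisfy $\nabla P=2B\nabla p$, $\dv A=3\nabla\Delta p$ and $A:B\geq2|B|^2$. By Lemma \ref{lem:ibp},
\begin{equation}\label{eq:integr}
p\in L^2\cap L^\infty,\qquad\nabla p\in L^4,\qquad pD^2p\in L^2 .
\end{equation}
Each integration by parts below is an application of Lemma \ref{lem:ibp}. Its hypotheses follow from \eqref{eq:integr} and H\"older's inequality.

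The deviation of $\varphi$ from a quadratic function is measured by
\[
\kappa=\tfrac13\big(\varphi'^2-2\varphi\varphi''\big),\qquad\kappa_0(s)=\int_0^s\big[(d+2)\kappa(t)-3(1-t)\kappa'(t)\big]\mathrm dt .
\]
Since $\kappa'=-\frac23\varphi\varphi'''$, we obtain from \eqref{eq:phi} that
\begin{equation}\label{eq:kappa}
|\kappa'|\le C\delta s^{19/10},\qquad|\kappa|\le C\delta\min\{s^{29/10},1\},\qquad|\kappa_0|\le C\delta\min\{s^{29/10},s\}.
\end{equation}
Inside integrals and tensors, $\varphi$, $\kappa$, $\kappa_0$ and their derivatives are evaluated at $p$. Define
\[
S=\kappa\,\nabla p\otimes\nabla p+\big(\tfrac12\kappa|\nabla p|^2+\kappa_0\big)\Id,\qquad\Sigma=\tfrac13\varphi\varphi'A-S .
\]

\begin{lemma}\label{lem:stress}
For $\rho\in\cX\cap H^2$,
\begin{gather}
\dv S=\kappa A\nabla p+\tfrac32\kappa'P\nabla p\qquad\text{on }\{\rho>0\},\label{eq:divS}\\
-\int\tr\Sigma=(d+2)\cE(\rho)+d\int\big(\rho G'(\rho)-G(\rho)\big).\label{eq:trace}
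\end{gather}
If moreover $\rho\in H^3_{loc}(\{\rho>0\})$, then
\begin{equation}\label{eq:divSigma}
\rho\,\nabla\big(\Delta\rho-\gamma(p)\big)=\dv\Sigma\qquad\text{on }\{\rho>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\[
\dv S=\kappa\big((\Delta p)\Id+2D^2p\big)\nabla p+\big(\tfrac32\kappa'|\nabla p|^2+\kappa_0'\big)\nabla p,
\]
which is \eqref{eq:divS}. Since $\Delta\rho-\gamma(p)=\varphi'\tr B+\varphi''P$, we have
\begin{align*}
\rho\,\nabla\big(\Delta\rho-\gamma(p)\big)&=\varphi\varphi'\nabla\Delta p+\varphi\varphi''A\nabla p+\varphi\varphi'''P\nabla p,\\
\dv\big(\tfrac13\varphi\varphi'A\big)&=\varphi\varphi'\nabla\Delta p+(\varphi\varphi''+\kappa)A\nabla p .
\end{align*}
Subtracting and using \eqref{eq:divS} gives \eqref{eq:divSigma}. Finally,
\[
\tr\Sigma=\tfrac{d+2}3\varphi\varphi'\Delta p-\tfrac{d+2}2\kappa|\nabla p|^2+d\big(\tfrac{d+2}3\varphi\varphi'-\kappa_0\big).
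\]
The first two terms integrate to $-(d+2)\cE(\rho)$, because $\frac13(\varphi\varphi')'+\frac12\kappa=\frac12\varphi'^2$. The last bracket vanishes at $0$ and has derivative $-\varphi\gamma'$, so it equals $G(\varphi)-\varphi G'(\varphi)$.
\end{proof}

For quadratic $\varphi$ we have $S=0$, and \eqref{eq:divSigma} reduces to
\begin{equation}\label{eq:sqrt}
\rho\nabla\Delta\rho=\tfrac23\dv\Big(z^3\big((\Delta z)\Id+2D^2z\big)\Big),\qquad z=\sqrt\rho .
\end{equation}
This is the identity behind the entropy estimates in \cite{DGG,CT,MMS}.

Put $j=\nabla\Delta\rho+\rho^{1-n}\nabla p$. The exact form of \eqref{eq:split} is
\begin{equation}\label{eq:j}
\rho^n\nabla\Delta\rho=\rho^nj-\rho\nabla p,\qquad\nabla\big(\Delta\rho-\gamma(p)\big)=j-e(p)\nabla p .
\end{equation}
The dissipation terms are
\[
\cJ=\int\rho^n|j|^2,\qquad\cB=\int p^3|B|^2,
\]
and the terms to be controlled are
\[
\cR=\int S:B,\qquad\cQ=\int\rho^ne(p)^2|\nabla p|^2,\qquad\cM=\int\rho^n|w|^2 .
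\]

\begin{lemma}\label{lem:evol}
Along every weak solution,
\begin{align}
\ddt\cF&\le-\cJ+\sqrt{\cJ\cQ}-\Big(\frac{b^2}3-C\delta\Big)\cB+\cR,\label{eq:dF}\\
\ddt\cH&\le-\cI-\cS+\sqrt{\cJ\cM}\le-\frac12\cI-\cH+\sqrt{\cJ\cM}.\label{eq:dH}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{lem:chain} applies to $G$ and $\Psi$. Together with \eqref{eq:trace}, \eqref{eq:j} and \eqref{eq:divSigma}, it gives
\begin{align*}
\ddt\cF&\le-\int\rho^n\nabla\Delta\rho\cdot\nabla\big(\Delta\rho-\gamma(p)\big)-\int\tr\Sigma\\
&=-\int\rho^nj\cdot\big(j-e(p)\nabla p\big)+\int\dv\Sigma\cdot\nabla p-\int\tr\Sigma .
\end{align*}
The last two terms add up to $-\int\Sigma:B=-\frac13\int\varphi\varphi'A:B+\cR$. This proves \eqref{eq:dF}. In the same way,
\[
\ddt\cH=\int w\cdot(\rho^nj-\rho\nabla p)+d\int\Pi(p)-\int\rho\,x\cdot\nabla W .
\]
Here $\int\rho\,w\cdot\nabla p=\cI+\int\Pi(p)\Delta W-\int\rho|\nabla W|^2$. By \eqref{eq:W}, the right-hand side therefore equals $\int\rho^nj\cdot w-\cI-\cS$. The second inequality in \eqref{eq:dH} is $\cK\ge0$.
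\end{proof}

\subsection{Proof of the functional inequalities}
The central estimate is the following. We put $\nu=1/85$.

\begin{proposition}\label{prop:fi}
For all $\rho\in\cX\cap H^2$,
\begin{align}
|\cR|&\le C\delta\big(\cB+\min\{1,\cN^{1+\nu}\}\big),\label{eq:R}\\
\cQ&\le C\delta^2\big(\cB+\min\{1,\cN^{1+\nu}\}\big),\label{eq:Q}\\
\cM&\le\cI+C\delta\big(\cB+\cN+\mathbf 1_{\{n<1\}}\big),\label{eq:M}\\
\cM&\le C\big(\cB+\cN^{1-10\delta}\big)\qquad\text{if }\cN\le1 .\label{eq:M2}
\end{align}
\end{proposition}

We prepare the proof with three lemmas, in which $\rho\in\cX\cap H^2$. The first gives pointwise bounds.

\begin{lemma}\label{lem:sup}
We have
\[
\int p|\nabla p|^4+\|p\|_{L^\infty}^5\le C(1+\cB),\qquad\|q\|_{L^\infty}\le C(1+\cB)^{1/5}\cN^{1/17}.
\]
\end{lemma}

\begin{proof}
Let $Y=\int p|\nabla p|^4$. From $\int\dv(p^2|\nabla p|^2\nabla p)=0$ and the Cauchy--Schwarz inequality,
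\[
Y\le C\int p^3|D^2p|^2\le C\big(\cB+\|p\|_{L^\infty}\big).
\]
Morrey's inequality for $p^{5/4}$ shows that $p$ is H\"older continuous with exponent $\sigma=(4-d)/5$ and seminorm $[p]_\sigma\le CY^{1/5}$. We use the interpolation inequality
\[
\|f\|_{L^\infty}\le C[f]_\sigma^{1-\vartheta}\|f\|_{L^2}^{\vartheta},\qquad\vartheta=\frac{2\sigma}{2\sigma+d}\geq\frac2{17}.
\]
Since $\|p\|_{L^2}\le C$, it gives $\|p\|_{L^\infty}^5\le C(1+Y)$, and the first claim follows. For the second, take $f=q$ and use \eqref{eq:dist} and $\|q\|_{L^2}\le C$.
\end{proof}

The second lemma contains the Hardy inequality announced in the introduction. It bounds $\cR$ in terms of
\[
\cN'=\int p^{11/5}\big(|w|^2+q^2+\mathbf 1_{\{\bar p=0\}}\big),
\]
which carries a higher power of $p$ than $\cN$.

\begin{lemma}\label{lem:hardy}
If $p\le2$, then $|\cR|\le C\delta(\cB+\cN')$.
\end{lemma}

\begin{proof}
We first show that
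\begin{equation}\label{eq:hardy}
V:=\int p^{8/5}|\nabla p|^2|w|^2\le C(\cB+\cN').
\end{equation}
The integral $V$ is finite by \eqref{eq:integr}. From $\int\dv(p^{13/5}|w|^2\nabla p)=0$,
\[
\frac{13}5V=-\int p^{13/5}\big(|w|^2\Delta p+2\,w\cdot Dw\,\nabla p\big).
\]
We have $|\Delta p|\le C(1+|B|)$, $|Dw|\le|B|+C\mathbf 1_{\{|x|>2\}}$ and $|w|\le|\nabla p|+2$. Hence
\begin{align*}
V&\le C\int p^{13/5}\Big(|B||w|(1+|\nabla p|)+|w|^2+|w||\nabla p|\mathbf 1_{\{|x|>2\}}\Big)\\
&\le C\Big(\sqrt{\cB(V+\cN')}+\cN'+\sqrt{V\cN'}\Big),
\end{align*}
and \eqref{eq:hardy} follows from Young's inequality.

Now $B=Dw+(\Id-D^2W)$, so by \eqref{eq:divS},
\[
\cR=-\int\kappa\,w\cdot A\nabla p-\frac32\int\kappa'P\,w\cdot\nabla p+\int_{\{|x|>2\}}S:(\Id-D^2W).
\]
By \eqref{eq:kappa}, the first integral is bounded by $C\delta\sqrt{\cB V}$. The third is bounded by
\[
C\delta\int_{\{|x|>2\}}p^{29/10}(1+|w|^2)\le C\delta\cN' .
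\]
For the second, write $P=w\cdot(\nabla p-\nabla W)+\big(|\nabla W|^2-2+2p\big)$. The last bracket equals $2q$ on $\{\bar p>0\}$ and is bounded elsewhere. Thus $\int p^{11/5}P^2\le C(V+\cN')$, and
\[
\int|\kappa'||P||w||\nabla p|\le C\delta\,V^{1/2}\Big(\int p^{11/5}P^2\Big)^{1/2}\le C\delta(V+\cN').
\]
We conclude with \eqref{eq:hardy}.
\end{proof}

The third lemma is a Poincar\'e inequality away from the edge of the profile. It uses the constraints on the mass and on the center of mass.

\begin{lemma}\label{lem:cent}
Let $\int x\rho=0$, $0<\theta\le\frac12$ and $\|q\|_{L^\infty}\le\theta/2$. Put $p_\theta=(\bar p-\theta)_+$. Then
\begin{align*}
\int p_\theta\,q^2&\le\Big(\frac16+C\delta\Big)\cB+C(\theta^2\cN+\cN^2),\\
\int p_\theta^2|w|^2&\le C(\cB+\theta^2\cN+\cN^2).
\end{align*}
\end{lemma}

\begin{proof}
On the ball $\{p_\theta>0\}$ we have $p\geq p_\theta+\theta/2$. So $q$ is of class $H^2$ there, with $\nabla q=w$ and $D^2q=B$. Lemma \ref{lem:poinc}, first with $k=3$ and then with $k=2$, gives an affine function $l$ with
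\begin{equation}\label{eq:l}
2\int p_\theta(q-l)^2\le\int p_\theta^2|w-\nabla l|^2\le\frac13\cB .
\end{equation}
Let $l_0$ be the orthogonal projection of $q$ onto the affine functions in $L^2(\varphi'(p_\theta)\,\mathrm dx)$. By the mean value theorem, $|\rho-\bar\rho-\varphi'(p_\theta)q|\le C\theta|q|$. For $f\in\{1,x_1,\dots,x_d\}$ we have $\int(\rho-\bar\rho)f=0$, and therefore
\[
\Big|\int\varphi'(p_\theta)\,qf\Big|\le C\theta\int_{\{|x|\le2\}}|q|+C\cT\le C\big(\theta\cN^{1/2}+\cN\big).
\]
The Gram matrix of these functions is uniformly positive, so the coefficients of $l_0$ obey the same bound. The first claim now follows from \eqref{eq:l} and
\[
\int\varphi'(p_\theta)q^2\le\int\varphi'(p_\theta)(q-l)^2+\int\varphi'(p_\theta)l_0^2 .
\]
The second follows from the first, \eqref{eq:l}, and
\[
|\nabla l|^2\le C\int p_\theta l^2\le C\int p_\theta\big(q^2+(q-l)^2\big).\qedhere
\]
\end{proof}

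\begin{proof}[Proof of Proposition \ref{prop:fi}]
\emph{Step 1: rough bounds.} By \eqref{eq:kappa}, \eqref{eq:e} and $\delta\le\frac1{40}$,
\[
|S|\le C\delta\big(p^2|\nabla p|^2+p^{5/2}\big),\qquad\rho^ne(p)^2\le C\delta^2p^3,\qquad|\rho^n-\rho|\le C\delta\big(p^{9/5}+p^3\big).
\]
Lemma \ref{lem:sup} and the Cauchy--Schwarz inequality give
\[
|\cR|\le C\delta(1+\cB),\qquad\cQ\le C\delta^2(1+\cB).
\]
Using also \eqref{eq:low}, we get
\begin{equation}\label{eq:rough}
\int(p^{9/5}+p^3)|w|^2\le C\int\big(p|\nabla p|^4+p^{9/5}+p^5\big)\le C(1+\cB+\cN),
\end{equation}
so that $\cM\le\cI+C\delta(1+\cB+\cN)$. For any fixed $\eta=\eta(d)>0$, these bounds prove all four claims when $\cB\geq1$ or $\cN\geq\eta$. We may therefore assume $\cB\le1$ and $0<\cN\le\eta$, the case $\cN=0$ being trivial. For small $\eta$, Lemma \ref{lem:sup} then gives $p\le2$.

\emph{Step 2: $\cQ$ and $\cM$.} Now $\cQ=0$ by \eqref{eq:e}, and $\rho\le\varphi(2)<1$. If $n\geq1$, this gives $\cM\le\cI$. For $n<1$, inequality \eqref{eq:M} was proved in Step 1. In both cases, H\"older's inequality and \eqref{eq:rough} give
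\[
\cM\le\int\rho^{1-\delta}|w|^2\le\cI^{1-10\delta}\Big(\int\rho^{9/10}|w|^2\Big)^{10\delta}\le C\cN^{1-10\delta}.
\]

\emph{Step 3: $\cR$.} Both $\cR$ and $\cB$ are translation invariant. By Lemma \ref{lem:dist}, we may thus assume $\int x\rho=0$. By Lemma \ref{lem:sup}, we can apply Lemma \ref{lem:cent} with $\theta=C\cN^{1/17}$ if $\eta$ is small. On $\{\bar p\le2\theta\}$ we have $p\le3\theta$, and $p=q$ where $\bar p=0$. By \eqref{eq:dist}, this set contributes at most $C\theta^{1/5}\cN$ to $\cN'$. On $\{\bar p>2\theta\}$ we have $p\le3p_\theta$, and Lemma \ref{lem:cent} controls the contribution. Altogether,
\[
\cN'\le C\big(\cB+\theta^{1/5}\cN+\cN^2\big)\le C\big(\cB+\cN^{1+\nu}\big),
\]
and \eqref{eq:R} follows from Lemma \ref{lem:hardy}.
\end{proof}

\subsection{Decay of the Lyapunov functional along solutions}
Inserting \eqref{eq:R} and \eqref{eq:Q} into \eqref{eq:dF} gives
\begin{equation}\label{eq:dF2}
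\ddt\cF\le-(1-\delta)\cJ-\Big(\frac{b^2}3-C\delta\Big)\cB+C\delta\min\{1,\cN^{1+\nu}\}.
\end{equation}
We add \eqref{eq:dH}, and use $\sqrt{\cJ\cM}\le\frac34\cJ+\frac13\cM$, \eqref{eq:M} and \eqref{eq:K}. For small $\delta$, the result is
\begin{equation}\label{eq:dL}
\ddt\cL\le-c\,(\cJ+\cB+\cL)+C\delta\,\mathbf 1_{\{n<1\}} .
\end{equation}

To return to the original variables, note that $\rho\equiv\bar\rho$ corresponds to $U_M(t+\alpha)$ under \eqref{eq:scaling}. Since $\bar\rho\in C^{1,1}$ has compact support, $\|U_M(t+\alpha)-U_M(t)\|_{(t)}=O(1/t)$. So it suffices to estimate $\rho-\bar\rho$ in $L^1$ and its gradient in $L^2$.

\begin{proof}[Proof of Theorem \ref{thm:rate}(i)]
For $n\geq1$, inequalities \eqref{eq:dL}, \eqref{eq:K} and \eqref{eq:dist} give, for all $\tau\ge0$,
\begin{equation}\label{eq:exp}
\|\rho(\tau)-\bar\rho\|_{L^1}^2+\|\nabla(\rho(\tau)-\bar\rho)\|_{L^2}^2\le C\cL(\rho(\tau))\le C\cL(u_0)\,e^{-c\tau}.
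\end{equation}
The claim follows from \eqref{eq:scaling}.
\end{proof}

For $n<1$, the additive error in \eqref{eq:dL} must be removed. This is where the exponent $1+\nu$ is needed.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By \eqref{eq:dL}, $\cN$ is bounded, and its essential limit superior $\ell$ as $\tau\to\infty$ satisfies $\ell\le C\delta$. Suppose that $\ell>0$. Then $\cN\le2\ell$ for a.e.\ large $\tau$. For $\beta\in\{\ell^{\nu/4},2\ell^{\nu/4}\}$, put $y_\beta=\cF+\beta\cH$. From \eqref{eq:dF2}, \eqref{eq:dH} and \eqref{eq:M2}, absorbing $\cJ$ and $\cB$, we get
\[
\ddt y_\beta\le-\frac\beta2\cN+C\beta^2\cN^{1-10\delta}+C\ell^{1+\nu}.
\]
If $\cN\geq\ell^2$, the middle term is at most $C\ell^{\nu/4-20\delta}\beta\cN\le\beta\cN/4$ for small $\delta_0$. If $\cN\le\ell^2$, it is at most $C\ell^{1+\nu}$. Since $|y_\beta|\le C\cN$, it follows that
\[
\ddt y_\beta\le-c\beta|y_\beta|+C\ell^{1+\nu}.
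\]
Let $r=C\ell^{1+\nu}/(c\beta)$. The last inequality shows that $\operatorname{ess\,limsup}y_\beta\le r$. It also shows that $e^{-c\beta\tau}(y_\beta+r)$ is non-increasing. As $y_\beta$ is bounded, this forces $y_\beta\geq-r$. Thus
\[
\operatorname{ess\,limsup}|y_\beta|\le C\ell^{1+3\nu/4}
\]
for both values of $\beta$. Solving for $\cF$ and $\cH$ and using \eqref{eq:K}, we obtain $\ell\le C\ell^{1+\nu/2}$. For small $\delta_0$ this contradicts $0<\ell\le C\delta$.

Hence $\ell=0$. By \eqref{eq:EIresc}, $\cL(\rho(\tau))\to0$ along all times, and \eqref{eq:dist} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dirac}]
Use \eqref{eq:scaling} with $e^\tau=(t/\alpha)^\alpha$. Then $\rho$ solves \eqref{eq:resc} for all $\tau\in\R$, and $U_M$ corresponds to $\bar\rho$. We claim that $\cL$ is bounded on $\R$.

We have $|G(r)|\le C(r+r^{3/2})$ and $\cE\le C(\int p|\nabla p|^4)^{1/2}(\int p^3)^{1/2}$. So Lemma \ref{lem:sup} gives $\cF\le C(1+\cB)^{3/5}$, and \eqref{eq:dF2} implies
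\[
\ddt\cF\le C-c\,\cF_+^{5/3}\qquad\text{on }\R .
\]
Since the damping is superlinear, $\cF\le C$. By the Gagliardo--Nirenberg inequality, $\cE\le C$, and then $\int_\tau^{\tau+1}\cD\le C$ by \eqref{eq:EIresc}.

The first moment $m=\int|x|\rho$ satisfies $\dot m\le-m+C\cD^{1/2}(1+m)^{1/2}$, by \eqref{eq:chain} and \eqref{eq:low}. So $y=(1+m)^{1/2}$ satisfies $\dot y\le-\frac12y+C(1+\cD^{1/2})$. By assumption, $e^{\tau/2}y\to0$ as $\tau\to-\infty$. Integration from $-\infty$ gives $y\le C$, which proves the claim.

The proof of Theorem \ref{thm:conv} now applies with the essential supremum over $\R$ in place of the essential limit superior. It gives $\cN\equiv0$.
\end{proof}

\section{The optimal rate}\label{sec:rate}

In this section, $1\le n\le1+\delta_0$ and $u_0$ has compact support.

\subsection{Decay outside the support of the profile}
We use a weighted entropy estimate of the kind introduced in \cite{Be,BDGG}.

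\begin{lemma}\label{lem:tail}
For all $\theta>0$ and $N>0$, we have $\cT_\theta(\rho(\tau))=O(e^{-N\tau})$.
\end{lemma}

\begin{proof}
Let $k=\frac52-n>1$, $K\geq5$ and $\chi_\infty=(|x|-\sqrt2)_+$. For $L\geq1$ put $\chi=L\tanh(\chi_\infty/L)$ and $\zeta=\chi^K$. Then $x\cdot\nabla\zeta\geq0$, and
\[
|\nabla\zeta|\le C_K\chi^{K-1},\qquad|D^2\zeta|\le C_K\chi^{K-2},
\]
uniformly in $L$. Let $z=\sqrt\rho$ and
\[
X_1=\int\chi^Kz^3|D^2z|^2,\qquad X_2=\int\chi^Kz|\nabla z|^4,\qquad X_3=\int\chi^{K-4}z^5 .
\]
From $\int\dv(\zeta z^2|\nabla z|^2\nabla z)=0$ and Young's inequality, $X_2\le C_K(X_1+X_3)$. By \eqref{eq:sqrt} and an integration by parts,
\begin{align*}
\int\nabla(\zeta\rho^{k-1})\cdot\rho^n\nabla\Delta\rho
&=\int\big((3-2n)\zeta\nabla z+z\nabla\zeta\big)\cdot\rho\nabla\Delta\rho\\
&\le-cX_1+C_KX_1^{1/2}\big(X_2^{1/4}X_3^{1/4}+X_3^{1/2}\big)\le C_KX_3 .
\end{align*}
On the support of $\chi$ we have $z^5=\rho^n\rho^k\le C\omega\rho^k$, where $\omega=\|q\|_{L^\infty}^{2n}$. By Lemma \ref{lem:sup}, \eqref{eq:dL} and \eqref{eq:exp}, there is $\lambda=\lambda(d)>0$ with $\int_\tau^{\tau+1}\omega=O(e^{-8\lambda\tau})$. We use
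\[
\chi^{K-4}\le e^{4\lambda\tau}\chi^K+e^{-(K-4)\lambda\tau}
\]
in \eqref{eq:chain}. Since $\int\rho^k$ is bounded, we find $f\in L^1(0,\infty)$, independent of $L$, such that
\[
\ddt\int\zeta\rho^k\le(d+f)\int\zeta\rho^k-\int\rho^k\,x\cdot\nabla\zeta+f\,e^{-(K-4)\lambda\tau}.
\]
As $u_0$ has compact support, Gronwall's lemma bounds $\int\zeta\rho^k$ on bounded time intervals, uniformly in $L$. Let $L\to\infty$, using monotone convergence and Fatou's lemma. Since $x\cdot\nabla\chi_\infty^K\geq K\chi_\infty^K$, the quantity $Z=\int\chi_\infty^K\rho^k$ satisfies
\[
\dot Z\le(d-K+f)Z+fe^{-(K-4)\lambda\tau}.
\]
So $Z$ decays at any prescribed exponential rate if $K$ is large.

On $\{W>\theta\}$ we have $\chi_\infty\geq c_\theta|x|$. For large $K$, H\"older's inequality therefore gives $\int_{\{W>\theta\}}|x|\rho\le C_{K,\theta}Z^{1/k}$. Finally,
\[
\int_{\{W>\theta\}}\rho^{3/2}\le\|\rho\|_{L^2}\Big(\int_{\{W>\theta\}}\rho\Big)^{1/2}.\qedhere
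\]
\end{proof}

\subsection{Improved decay in the center-of-mass frame}
Centering is known to improve convergence rates for second-order diffusions, see e.g.\ \cite{BDGV}. In our case the center of mass of $u$ is not conserved, and its motion has to be estimated as well.

\begin{proof}[Proof of Theorem \ref{thm:rate}(ii)]
Let $a(\tau)=M_*^{-1}\int x\rho$ and $\hat\rho=\rho(\cdot+a)$. By \eqref{eq:exp} and Lemma \ref{lem:dist}, $a\to0$ and $\cN(\hat\rho)\to0$. We only consider large $\tau$. By \eqref{eq:chain}, \eqref{eq:j} and $\int\rho\nabla p=0$,
\begin{equation}\label{eq:a}
|\dot a+a|=M_*^{-1}\Big|\int\rho^nj\Big|\le C\cJ^{1/2}.
\end{equation}
From now on, all functionals are evaluated at $\hat\rho$. Let $\theta\in(0,\frac12]$ be a small constant, to be chosen depending on $d$.

\emph{Step 1: dissipation.} All terms in \eqref{eq:dF} are translation invariant, so \eqref{eq:dF2} holds for $\hat\rho$. In the equation for $\hat\rho$, the drift $x$ is replaced by $x+a+\dot a$. So the first inequality in \eqref{eq:dH} acquires the extra term $-(\dot a+a)\cdot\int\hat\rho\nabla W$. Since
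\[
\Big|\int\hat\rho\nabla W\Big|=\Big|\int\hat\rho\,(\nabla W-x)\Big|\le\cT\le1,
\]
this term is at most $\theta\cJ+C_\theta\cT$. Add the two inequalities, maximize over $\cJ$, and use \eqref{eq:M}. With $\cP=\frac34\cI+\frac{b^2}3\cB$, we obtain
\begin{equation}\label{eq:dLhat}
\ddt\cL\le-\cP+C(\delta+\theta)(\cB+\cN)+C_\theta\cT .
\end{equation}

\emph{Step 2: an improved bound for $\cH$.} We claim that
\begin{equation}\label{eq:Himp}
\cH\le\frac b{12}\cB+C(\delta+\theta)(\cB+\cN)+C\cT_\theta .
\end{equation}
If $\cB\geq1$, this holds because $\cH\to0$. If $\cB\le1$, then $\|q\|_{L^\infty}\le\theta/2$ by Lemma \ref{lem:sup}, and $\cN\le\theta$. On $\{W\le\theta\}$, the integrand of $\cH$ is then at most $(\frac b2+C\delta)p_\theta q^2+C\theta q^2$. The set $\{W>\theta\}$ contributes at most $C\cT_\theta$. So \eqref{eq:Himp} follows from Lemma \ref{lem:cent} and \eqref{eq:dist}.

\emph{Step 3: conclusion.} Since $\frac15\le b\le\frac14$ and $\cK\geq0$,
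\[
\frac{23}{10}(b\cK+\cH)\le\frac34\cK+\Big(\frac32+4b\Big)\cH=\frac34\cI+4b\cH+\frac32\cS .
\]
With \eqref{eq:K} and \eqref{eq:Himp}, this gives
\[
\frac{23}{10}\cL\le\cP+C(\delta+\theta)(\cB+\cN)+C\cT_\theta .
\]
Also, $\cK\geq0$ implies $\cB+\cN\le C(\cP+\cT)$. For small $\theta$ and $\delta_0$, inequality \eqref{eq:dLhat} therefore yields
\[
\ddt\cL\le-\frac94\cL+C\cT_\theta .
\]
Since $a\to0$, Lemma \ref{lem:tail} gives $\cT_\theta(\hat\rho)\le C\cT_{\theta/2}(\rho)=O(e^{-3\tau})$. Hence $\cL(\hat\rho)=O(e^{-9\tau/4})$, and then $\int_\tau^{\tau+1}\cJ=O(e^{-9\tau/4})$ by \eqref{eq:dF2}.

The center of mass of $u$ is $e^\tau a$. By \eqref{eq:a}, it converges to some $x_\infty$, and
\[
a-e^{-\tau}x_\infty=O(e^{-9\tau/8}).
\]
Now apply \eqref{eq:dist} to $\hat\rho$ and recall that $\bar\rho\in C^{1,1}$ has compact support. It follows that $\rho-\bar\rho(\cdot-e^{-\tau}x_\infty)$ is $O(e^{-9\tau/8})$ in $L^1$, and so is its gradient in $L^2$. This is the asserted estimate. The last statement of the theorem follows from the expansion
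\[
\bar\rho(\cdot-e^{-\tau}x_\infty)-\bar\rho=-e^{-\tau}x_\infty\cdot\nabla\bar\rho+o(e^{-\tau})\qquad\text{in }L^1\cap H^1.\qedhere
\]
\end{proof}

\appendix
\section{A weighted Poincar\'e inequality on the ball}

The following inequality is the spectral gap of the linearized porous medium operator, see \cite{Se1}. We give the short proof because the constant matters in Section \ref{sec:rate}.

\begin{lemma}\label{lem:poinc}
Let $k\geq1$, $R>0$ and $g=(R^2-|x|^2)/2$. For every $f\in H^1(B_R)$,
\[
k\min_{\bar f\in\R}\int_{B_R}g^{k-1}(f-\bar f)^2\le\int_{B_R}g^k|\nabla f|^2 .
\]
\end{lemma}

\begin{proof}
By density, it suffices to consider polynomials. The operator $Lf=k\,x\cdot\nabla f-g\Delta f$ satisfies
\[
\int_{B_R}g^{k-1}f_1Lf_2=\int_{B_R}g^k\nabla f_1\cdot\nabla f_2,
\]
and it preserves the polynomials of degree at most $m$. Modulo terms of lower degree, it acts on homogeneous polynomials of degree $m$ as $km+\frac12|x|^2\Delta$. These polynomials are spanned by the functions $|x|^{2i}Y$, with $Y$ harmonic and homogeneous of degree $m-2i$. Each such function is an eigenfunction of $|x|^2\Delta$ with a non-negative eigenvalue. So, apart from the simple eigenvalue $0$ belonging to the constants, all eigenvalues of $L$ are at least $k$.
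\end{proof}

\end{document}
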